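\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\opt}{opt}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}

\title{Conditionally Optimal Exact Analysis of Markov Decision Processes:
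Quantitative is Harder than Qualitative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Markov decision process (MDP) and an objective, quantitative analysis
asks for the optimal value and an optimal policy. For a single reachability or
discounted-sum objective this takes polynomial time, but no super-linear lower
bound was known, not even a conditional one. We give matching upper and
conditional lower bounds on the bit complexity of the exact problem, for MDPs
with a fixed discount factor and for acyclic MDPs.
(1)~With a fixed discount factor, MDPs and turn-based stochastic games with $n$
states, $m$ transitions and logarithmic-size numbers can be solved exactly in
$\tO(nm)$ time. On sparse inputs the previous bounds were at least cubic.
(2)~Deciding whether a target can be reached with probability at least $1/2$
requires $m^{2-o(1)}$ time under the $k$-Cycle Hypothesis, even in acyclic MDPs
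with binary choices and fair coins. On dense MDPs combinatorial algorithms
require $n^{3-o(1)}$ time under the Boolean matrix multiplication conjecture.
Both bounds also hold for every fixed discount factor.
The reduction stores a disjunction of many path queries in the digits of one
probability and lets the optimal policy locate the relevant digit by binary
search. It separates quantitative from qualitative analysis, and it gives
conditional quadratic lower bounds for sparse linear programming, effective
resistances and counting spanning trees.
\end{abstract}

\section{Introduction}

The central problem of probabilistic verification and planning is to compute the
best value that a controller can achieve in a Markov decision process, together
with a policy that achieves it. Polynomial-time algorithms have been known for
decades~\cite{Put94}, and their running times are far from linear. To our
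knowledge there has been no evidence that linear time is impossible.

For \emph{qualitative} questions about \emph{many} objectives such evidence was
given by Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite{CDHL16}. They
showed, conditionally, that a disjunction of almost-sure reachability queries
cannot be answered much faster than by treating the queries one by one. The idea
of their reduction from triangle detection is that the index of a disjunct acts
as memory: it forces a walk through a layered graph to end at a copy of the
vertex where it began. We show that a \emph{single quantitative} objective
already contains such a disjunction, in the digits of its value. Our tight bounds
assume either
(CH)~that for every $\eps>0$ there is an $\ell$ such that cycles of length $\ell$
in directed graphs with $m$ edges cannot be detected in $O(m^{2-\eps})$ time, or
(BMM)~that Boolean matrices cannot be multiplied combinatorially in
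$O(n^{3-\eps})$ time for any $\eps>0$.

\para{Models.}
In an \emph{MDP} the controller picks an action in the current state, and the
action determines a probability distribution on the next state. A \emph{Markov
chain} has one action per state. In a \emph{turn-based stochastic game} an
adversary picks the action in some of the states. We write $n$ for the number of
states and $m$ for the number of transitions.

\para{Objectives.}
A \emph{reachability} objective asks to maximize the probability of visiting a
target. A \emph{discounted-sum} objective asks to maximize the expected sum of
rewards, where the reward of step $i$ is multiplied by $\gamma^i$. Model checking
of MDPs against $\omega$-regular properties reduces to the first objective, and
the second is the standard one in planning and reinforcement learning.

\para{Algorithmic questions.}
For a given state, the \emph{threshold question} asks whether its optimal value
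is at least a given number, the \emph{action question} asks for an optimal
action, and the \emph{value question} asks for the optimal value as a fraction.
We also consider approximation within $2^{-\tau}$. Time is measured on a word RAM
with logarithmic word size, so arithmetic on long numbers is charged by their
length.

\para{Previous upper and lower bounds.}
Let the discount factor be fixed and let the input numbers have logarithmic
length. Value iteration finds an optimal policy after $\tO(n)$
rounds~\cite{Tse90}. It works with numbers of $\tO(n)$ bits and so takes
$\tO(n^2m)$ time. Policy iteration needs a number of rounds that is near-linear
in the number of actions~\cite{Ye11,HMZ13}, and each round solves a linear system
exactly, which takes $\tO(n^\omega)$ time~\cite{Sto05}. Here $\omega$ is the
exponent of matrix multiplication. For $m=O(n)$ both bounds are at least cubic.

On the other side, the problem is P-complete~\cite{PT87}, and Chen and
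Wang~\cite{CW17} proved lower bounds that are at most linear in the input size.
The super-linear bounds of~\cite{CDHL16,CDHS18} need many target sets. For linear
systems, Bafna and Vyas~\cite{BV21} derive hardness from assumptions on computing
the rank, and Musco et al.~\cite{MNSUW18} reduce triangle detection to spectral
sums, to determinants and to computing all effective resistances of a graph.
Whether very fast algorithms for linear programming would refute a popular
hardness conjecture is among the open problems collected in~\cite{Dag17}.

\para{Our results.}
Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Bounds for MDPs with one objective and logarithmic-size numbers. New
results are in boldface. The last column concerns combinatorial algorithms on
MDPs with $m=O(n^2)$.}
\label{tab:results}
\smallskip
\begin{tabular}{@{}llccc@{}}
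\toprule
 & & upper bound & lower bound (CH) & lower bound (BMM)\\
\midrule
Discounted, fixed $\gamma$ & exact & {\boldmath$\tO(nm)$}
 & {\boldmath$m^{2-o(1)}$} & {\boldmath$n^{3-o(1)}$}\\
 & $\tau\le m$ bits & {\boldmath$\tO(m\tau)$} & {\boldmath$(m\tau)^{1-o(1)}$} & \\
\midrule
Reachability & exact, acyclic & $\tO(nm)$
 & {\boldmath$m^{2-o(1)}$} & {\boldmath$n^{3-o(1)}$}\\
 & exact & polynomial & {\boldmath$m^{2-o(1)}$} & {\boldmath$n^{3-o(1)}$}\\
 & almost-sure & $\tO(m)$~\cite{CDHS19} & & \\
\bottomrule
\end{tabular}
\end{table}

\begin{enumerate}
\item \emph{Algorithm.} For a fixed discount factor we compute all values and
all optimal actions of an MDP or game in deterministic $\tO(nm)$ time
(Theorem~\ref{thm:alg}).

\item \emph{Exact questions.} If any one of the three questions can be answered
in $O(m^c)$ time on acyclic MDPs, then directed cycles of every fixed length can
be detected in $\tO(m^c)$ time (Theorem~\ref{thm:sparse}). This holds for
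reachability and for every fixed rational discount factor. On dense MDPs the
three questions are at least as hard as triangle detection
(Theorem~\ref{thm:dense}).

\item \emph{Approximation.} Under (CH), computing $\tau$ bits of one value takes
$(m\tau)^{1-o(1)}$ time for $\tau=m^\sigma$ and every $0<\sigma\le1$, already in
Markov chains (Theorem~\ref{thm:approx}).

\item \emph{Linear programs and graphs.} Under (CH), the following need
$m^{2-o(1)}$ time on inputs of size $m$: feasibility of linear programs with
three variables per constraint and entries in $\{0,\pm1,\pm2\}$, one exact
effective resistance, and the number of spanning trees
(Corollaries~\ref{cor:lp} and~\ref{cor:res}).
\end{enumerate}

\para{Significance of our results.}
Under (CH) the exponent of exactly solving sparse MDPs with a fixed discount
factor is $2$, and the same holds for sparse acyclic MDPs. We also obtain two
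separations of the kind introduced in~\cite{CDHL16}.
\begin{enumerate}
\item \emph{Objective separation.} Reaching a target with probability $1$ can be
decided in near-linear expected time~\cite{CDHS19}. Reaching it with probability
at least $1/2$ needs essentially quadratic time.
\item \emph{Model separation.} Whether the value is exactly $1/2$ can be tested
in near-linear randomized time in acyclic Markov chains with fair coins. In
acyclic MDPs it needs essentially quadratic time (Corollary~\ref{cor:sep}).
\end{enumerate}

\para{Remark about assumptions and scope.}
The Exponential Time Hypothesis~\cite{OAI26,Cla26} and the 3SUM,
APSP~\cite{AV26} and Hyperclique~\cite{Fis26} hypotheses were recently refuted.
We use none of them. We know of no refutation of (CH) or (BMM), but part of the
evidence for (CH) came from hypercliques~\cite{LVW18}. We therefore state the
main reductions for an arbitrary exponent. For example, any exponent below $4/3$
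for MDPs would detect $k$-cliques, for large odd $k$, polynomially faster than
$n^{2k/3}$. This is the time that the algorithm of Ne\v{s}et\v{r}il and
Poljak~\cite{NP85} would take if $\omega=2$.

Our lower bounds concern exact and high-precision answers. They do not apply to
approximation within $1/\mathrm{poly}(m)$. They also do not apply to unit-cost
arithmetic, where acyclic MDPs take $O(m)$ operations.

\para{Technical contributions.}

\emph{Algorithm.} We compute the values one bit at a time and keep only a
rescaled residual game. The residual reward of an optimal action stays bounded,
and any action whose residual reward grows is deleted. Hence all numbers in the
residual game remain short. The two ingredients, iterative
refinement~\cite{Wan06,GSW16} and action elimination~\cite{Mac67}, are classical.
Our contribution is their combination and the resulting bound.

\emph{Conditional lower bounds.}
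(a)~We start from the disjunction behind the triangle reduction
of~\cite{CDHL16}: is there an $i$ such that source $s_i$ reaches sink $t_i$? We
build a Markov chain in which a path from $s_i$ to $t_j$ contributes to the digit
at position $i-j$ of a probability $\xi$. The disjunction then becomes the digit
at position $0$. Recording $i-j$ with two chains of states is an idea of Potechin
and Shallit~\cite{PS20}, who used it for word lengths of unary automata. Packing
counts into digits is Kronecker substitution.
(b)~The main obstacle is that this digit lies in the middle of $\xi$, behind
digits that the reduction does not know. The value of an MDP is a convex function
of its terminal payoffs, so using $\xi$ as a payoff can only test whether $\xi$
lies in an interval. We use $\xi^2$ as well, obtained from two copies of the
chain in series. Two states carry the negated squared distances from $\xi$ to the
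ends of an interval. A choice selects the nearer end and a coin produces the
midpoint. So a constant number of states performs one step of binary search, and
the unknown leading digits cancel. The identity used here also underlies
Yarotsky's approximation of the square function by neural networks~\cite{Yar17}
and is related to the polyhedral approximations of Ben-Tal and
Nemirovski~\cite{BN01}.

\para{Outline.}
Section~\ref{sec:prelim} contains definitions and conjectures.
Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:lb} the lower
bounds for the exact questions. Section~\ref{sec:more} treats approximation,
linear programs and effective resistances. Section~\ref{sec:concl} lists what
remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $\|\cdot\|$ is the maximum norm, and $\tO$ hides factors
polylogarithmic in the input size. Lower bounds apply to randomized algorithms
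with bounded error.

\para{MDPs and Games.}
An \emph{MDP} has $n$ states. Each state $u$ has its own non-empty finite set
$A(u)$ of actions, and each action $a$ has a probability distribution $P_a$ on
the states. A \emph{transition} is a pair $(a,v)$ with $P_a(v)>0$, and $m\ge n$
is the number of transitions. In a \emph{game} every state belongs to Max or to
Min, and $\opt$ denotes $\max$ or $\min$ accordingly. In an MDP all states belong
to Max. A state is \emph{absorbing} if all its transitions lead back to it. An
MDP is \emph{acyclic} if its only cycles are the loops at absorbing states. It is
\emph{simple} if every state has at most two transitions, each of probability
$1/2$ or $1$.

\para{Objectives and Values.}
For a discounted-sum objective we are given $\gamma\in(0,1)$ and a reward $r_a$
for each action, and we put $w_{a,v}=\gamma P_a(v)$. The vector
$x^*=(\val(u))_u$ of values is the unique solution of
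\begin{equation}\label{eq:bellman}
x_u=\opt_{a\in A(u)}\Big(r_a+\sum_v w_{a,v}\,x_v\Big),
\end{equation}
and the right-hand side is a $\gamma$-contraction with respect to
$\|\cdot\|$~\cite{Sha53,Put94}. We need reachability only in acyclic MDPs with an
absorbing target. There we put $r_a=0$ and $w_{a,v}=P_a(v)$. The target has value
$1$, the other absorbing states have value $0$, and~\eqref{eq:bellman} determines
the remaining values.

For $a\in A(u)$ and a vector $x$ let
\[
\Delta_a(x)=\sum_v w_{a,v}\,x_v-x_u,\qquad g_a=r_a+\Delta_a(x^*).
\]
The map $\Delta_a$ is linear and $|\Delta_a(x)|\le2\|x\|$. We have $g_a\le0$ at
states of Max and $g_a\ge0$ at states of Min. An action is \emph{optimal} if
$g_a=0$. Every state has an optimal action, and choosing one in each state gives
optimal policies.

\para{Size of Numbers.}
An instance is \emph{$M$-bounded} if each action $a$ comes with a positive
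integer $d_a\le M$ such that $d_ar_a$ and all $d_aw_{a,v}$ are integers, and
$|r_a|\le M$. It has \emph{small numbers} if $M=m^{O(1)}$. The next two
observations are standard.

\begin{observation}\label{obs:exact}
For an instance with small numbers let $\tau_0=\lceil2n\log(2M)\rceil+2$. From
approximations of all values within $2^{-\tau_0}$, given with $O(\tau_0)$ bits,
the exact values and all optimal actions can be computed in $\tO(nm)$ time.
\end{observation}
\begin{proof}
Let $Q=(2M)^n$. Fix an optimal action in every state and multiply its equation
by $d_a$. For reachability use the equations $x_u=0$ or $x_u=1$ at absorbing
states. Then $x^*$ solves a non-singular integer system whose rows have
$\ell_1$-norm at most $2M$. By Cramer's rule and Hadamard's inequality the values
have a common denominator that is at most $Q$. Since $2^{-\tau_0}\le Q^{-2}/4$,
each value is the only fraction with denominator at most $Q$ within distance
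$2^{-\tau_0}$ of its approximation. Fast continued fraction expansion finds it in
$\tO(\tau_0)$ time~\cite{Sch71,WP03}. Moreover, each $g_a$ is zero or has
absolute value at least $1/(MQ)$. The approximations give all $g_a$ within
$Q^{-2}/2<1/(2MQ)$ in $\tO(m\tau_0)$ time.
\end{proof}

\begin{observation}\label{obs:acyclic}
Reachability in acyclic MDPs with small numbers can be solved exactly in
$\tO(nm)$ time.
\end{observation}
\begin{proof}
Evaluate~\eqref{eq:bellman} in reverse topological order and round to
$\tau_0+\lceil\log n\rceil$ binary places. The error at any state is at most $n$
times the rounding error. Now apply Observation~\ref{obs:exact}.
\end{proof}

\subsection{Conjectured Lower Bounds}

The first conjecture is known as the $k$-Cycle Hypothesis~\cite{AHRVW19,LV20}.
The algorithms of~\cite{AYZ97}, for example, detect cycles of length $\ell$ in
time $m^{2-\Theta(1/\ell)}$.

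\begin{conjecture}[Cycle Hypothesis (CH)]
For every $\eps>0$ there is an $\ell\ge3$ such that no algorithm decides in
$O(m^{2-\eps})$ time whether a directed graph with $m$ edges has a simple cycle
of length $\ell$.
\end{conjecture}

We state the second conjecture in its equivalent form for triangles~\cite{VW10}.
As usual, ``combinatorial'' is an informal term that excludes fast matrix
multiplication.

\begin{conjecture}[BMM]
For no $\eps>0$ does a combinatorial algorithm detect triangles in $n$-vertex
graphs in $O(n^{3-\eps})$ time.
\end{conjecture}

All our reductions start from the following problem, which abstracts the layered
graph in the triangle reductions of~\cite{CDHL16}.

\para{The Disjunctive Path Problem (DPP).}
We are given a directed graph $(V,E)$ with layers $V_0,\dots,V_\ell$, where
$\ell\ge1$ is the \emph{depth} and every edge leads from a layer to the next one.
The outer layers are $V_0=\{s_1,\dots,s_k\}$ and $V_\ell=\{t_1,\dots,t_k\}$. The
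instance is \emph{positive} if there is an $i$ such that $s_i$ has a path to
$t_i$. Its \emph{size} is $N=|V|+|E|$.

\begin{observation}[\cite{CDHL16,AYZ95,LVW18}]\label{obs:dpp}
Let $G$ be a graph with $n$ vertices, $m$ edges and no loops.
\begin{enumerate}
\item Triangle detection reduces to DPP with depth $3$ and $4n$ vertices.
\item For fixed $\ell$, detecting a simple directed cycle of length $\ell$
reduces with bounded error to $O(1)$ instances of DPP of depth $\ell$ and size
$O(m)$.
\item For fixed $q\ge1$, detecting a clique on $2q+1$ vertices reduces to DPP
with depth $2q+1$ and size $O(n^{q+1})$.
\end{enumerate}
\end{observation}
\begin{proof}
In each case $s_i$ and $t_i$ are the first and last copy of the same object.

(1) Take four copies of the vertex set and join consecutive copies as in $G$.

(2) Remove isolated vertices and color the others at random with
$0,\dots,\ell-1$. Let $V_i$ be color class $i$, let $V_\ell$ be a copy of $V_0$,
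and keep the edges from each layer to the next. A path from $s_i$ to $t_i$ is a
simple cycle of length $\ell$, and a given such cycle survives with probability
at least $\ell^{-\ell}$. Repeat $O(\ell^\ell)$ times.

(3) Each layer consists of all $q$-tuples of vertices. Join $(v_1,\dots,v_q)$ to
$(v_2,\dots,v_{q+1})$ if $v_1,\dots,v_{q+1}$ are pairwise adjacent. A path from
$s_i$ to $t_i$ is a cyclic sequence of $2q+1$ vertices in which any $q+1$
consecutive ones are pairwise adjacent. Any two positions lie in such a window,
so these sequences are exactly the ordered cliques.
\end{proof}

\begin{observation}\label{obs:degree}
A DPP instance of size $N$ and depth $\ell$ can be turned in $O(N\log N)$ time
into an equivalent one of size $O(N\log N)$ and depth $O(\ell\log N)$ in which
all in-degrees and out-degrees are at most $2$.
\end{observation}
\begin{proof}
Replace every edge by a middle vertex. Connect each old vertex to the middle
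vertices of its outgoing edges by a binary tree with all leaves at depth
$\lceil\log N\rceil$, and treat incoming edges symmetrically. Each old edge
accounts for at most $2\lceil\log N\rceil$ new ones, and reachability between old
vertices is unchanged.
\end{proof}

\section{Algorithm for Discounted MDPs and Games}\label{sec:alg}

Let $H=\lceil1/(1-\gamma)\rceil$. This section proves the following theorem.

\begin{theorem}\label{thm:alg}
In a discounted game with small numbers, all values can be approximated within
$2^{-\tau}$ in $O(Hm(\tau+\log m))$ time. The exact values and all optimal
actions can be computed in $\tO(Hnm)$ time.
\end{theorem}

Since $d_a\gamma=\sum_vd_aw_{a,v}$ is an integer, we have $1-\gamma\ge1/M$ and so
$H=m^{O(1)}$. Each phase of the algorithm solves the current game up to a
constant error, subtracts this solution by changing the rewards, and doubles the
scale.

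\begin{algo}[Refine]\label{alg:refine}
The input is an $M$-bounded discounted game and an integer $\tau\ge1$.
\begin{enumerate}
\item Let $R$ be the least power of two with $R\ge MH$, and let
$L=\tau+\log R+1$. Set $\hat r_a\gets r_a/R$ for every action $a$.
\item For $j=0,\dots,L-1$:
\begin{enumerate}
\item Delete every action $a$ with $|\hat r_a|>4$.
\item Set $q\gets0$. Repeat $3H$ times: simultaneously for all states $u$,
replace $q_u$ by $\opt_a(\hat r_a+\sum_vw_{a,v}q_v)$, taken over the remaining
actions of $u$ and rounded down to a multiple of $1/(4H)$.
\item Let $z^j$ be $q$ with each entry rounded to a nearest integer.
\item Set $\hat r_a\gets2(\hat r_a+\Delta_a(z^j))$ for every remaining action.
\end{enumerate}
\item Return $x^L$, where $x^j=R\sum_{i<j}2^{-i}z^i$.
\end{enumerate}
\end{algo}

For the analysis let $y^j=2^j(x^*-x^j)/R$ be the scaled error. Then
$y^{j+1}=2(y^j-z^j)$.

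\begin{lemma}[Invariant]\label{lem:inv}
After $j$ phases, \textup{(i)} no optimal action has been deleted,
\textup{(ii)} every remaining action satisfies
$\hat r_a+\Delta_a(y^j)=2^jg_a/R$, and \textup{(iii)} $\|y^j\|\le2$.
Moreover, $\|q\|\le5$ and $\|z^j\|\le3$ throughout.
\end{lemma}
\begin{proof}
For $j=0$ the claims hold because $y^0=x^*/R$ and $\|x^*\|\le MH$. Assume that
they hold after $j$ phases. An optimal action has
$|\hat r_a|=|\Delta_a(y^j)|\le4$ and so survives step~(a). This gives~(i).

Consider the game with the remaining actions and the rewards $\hat r$. By~(i),
(ii) and the signs of the $g_a$, we have $\opt_a(\hat r_a+\Delta_a(y^j))=0$ in
every state. So $y^j$ is the value vector of this game. Each round of step~(b)
applies a $\gamma$-contraction with fixed point $y^j$ and adds an error of at
most $1/(4H)$. After $i$ rounds, therefore,
\[
\|q-y^j\|\le2\gamma^i+\frac1{4H(1-\gamma)}\le2\gamma^i+\frac14 .
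\]
In particular $\|q\|\le5$. As $\gamma^{3H}\le e^{-3}<1/8$, the final error is at
most $1/2$. Hence $\|z^j-y^j\|\le1$, which gives $\|z^j\|\le3$ and
$\|y^{j+1}\|\le2$. Finally, with $\hat r_a$ the reward before step~(d),
\[
2\big(\hat r_a+\Delta_a(z^j)\big)+\Delta_a(y^{j+1})
=2\big(\hat r_a+\Delta_a(y^j)\big)=2^{j+1}g_a/R .\qedhere
\]
\end{proof}

\begin{proposition}[Runtime]
Algorithm~\ref{alg:refine} takes $O(Hm(\tau+\log m))$ time.
\end{proposition}
\begin{proof}
The vectors $z^j$ are integral, so $\hat r_a$ is always a multiple of $1/(Rd_a)$.
Its absolute value is at most $1$ initially and at most $2(4+6)$ after step~(d).
The number computed for action $a$ in step~(b) is a multiple of $1/(4HRd_a)$ of
absolute value at most $9$. Thus every number in the loop fits into $O(1)$ words,
and a phase takes $O(Hm)$ time. There are $L=O(\tau+\log m)$ phases. Each entry
of $x^L$ is assembled at the end from its $L$ signed digits in $O(L)$ time.
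\end{proof}

\begin{proposition}[Correctness]
Algorithm~\ref{alg:refine} returns a vector within $2^{-\tau}$ of $x^*$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:inv} we have
$\|x^*-x^L\|=R2^{-L}\|y^L\|\le2R2^{-L}=2^{-\tau}$.
\end{proof}

The second part of Theorem~\ref{thm:alg} follows by taking $\tau=\tau_0$ and
applying Observation~\ref{obs:exact}.

\section{Conditional Lower Bounds for MDPs}\label{sec:lb}

In this section the threshold is always $1/2$ for reachability and $0$ for
discounted sums, and $\gamma\in(0,1)$ is an arbitrary fixed rational number. We
begin with the bound for sparse MDPs.

\begin{theorem}\label{thm:sparse}
Let $c\ge1$. Suppose that the threshold, action or value question can be answered
in $O(m^c)$ time for one of the following two classes:
\begin{enumerate}
\item[(a)] simple acyclic MDPs with a reachability objective;
\item[(b)] $O(1)$-bounded acyclic MDPs with discount factor $\gamma$, rewards in
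$\{-1,0,1\}$ and at most four transitions per state.
\end{enumerate}
Then DPP of any fixed depth can be solved in $\tO(N^c)$ time. Hence directed
cycles of any fixed length can be detected in $\tO(m^c)$ time, and cliques on
$2q+1$ vertices in $\tO(n^{c(q+1)})$ time for any fixed $q$. In particular, CH
implies $c\ge2$.
\end{theorem}

The same construction gives the bound for dense MDPs.

\begin{theorem}\label{thm:dense}
Let $c\ge2$. Suppose that one of the three questions can be answered in $O(n^c)$
time for acyclic MDPs with small numbers and at most two actions per state,
either for reachability or for discount factor $\gamma$. Then triangles can be
detected in $\tO(n^c)$ time. The reduction is combinatorial, so BMM implies
$c\ge3$ for combinatorial algorithms.
\end{theorem}

\subsection{Systems of Equations}

We describe the MDPs by equations. Fix a constant $\mu\le1/4$ that is a power of
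$1/2$. For discounted sums we also require $4\mu\le\gamma$.

\begin{definition}[System]
A \emph{system} has two constants $\oplus$ and $\ominus$, with values $1$ and
$-1$, and a list of variables. Each variable is defined as a linear form, or as
the maximum of two linear forms, in the constants and the earlier variables. The
coefficients of a form are non-negative and sum to at most $4\mu$. The empty form
has value $0$. We write $[u]$ for the value of $u$.
\end{definition}

A term $\mu^jv$ with $j\ge2$ is always an abbreviation. It stands for
$\mu v_{j-1}$, where $v_0=v$ and $v_i=\mu v_{i-1}$ for $1\le i<j$ are auxiliary
variables.

\begin{lemma}\label{lem:convert}
A system can be turned in linear time into an acyclic MDP with one state per
variable, one action per form and three further states, such that
\begin{enumerate}
\item $\val(u)=(1+[u])/2$ for all variables $u$, for a reachability objective; or
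\item $\val(u)=[u]$ for all variables $u$, for discount factor $\gamma$ and
rewards in $\{-1,0,1\}$.
\end{enumerate}
If all coefficients are multiples of $\mu/4$, then the second MDP is
$O(1)$-bounded, and the first can be made simple by increasing its size by a
constant factor.
\end{lemma}
\begin{proof}
The further states are $\oplus$, $\ominus$ and $\circ$.

(1) Let $\oplus$ and $\ominus$ be absorbing, let $\oplus$ be the target, and let
$\circ$ move to each of them with probability $1/2$. The action of a form
$\sum_vw_vv$ moves to $v$ with probability $w_v$ and to $\circ$ with the
remaining probability. The claim follows by induction, because
\[
\sum_vw_v\frac{1+[v]}2+\Big(1-\sum_vw_v\Big)\frac12
=\frac12\Big(1+\sum_vw_v[v]\Big).
\]
If all $w_v$ are multiples of $\mu/4$, let the action lead instead to the root of
a complete binary tree of fair coins, whose $4/\mu$ leaves are identified with
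the successors in the right proportions. The resulting MDP is simple.

(2) Let $\circ$ be absorbing, and let $\oplus$ and $\ominus$ move to $\circ$ with
rewards $1$ and $-1$. All other rewards are $0$. The action of a form moves to
$v$ with probability $w_v/\gamma$ and to $\circ$ otherwise. This is possible
since $4\mu\le\gamma$. The states $\circ,\oplus,\ominus$ have values $0,1,-1$,
and at the other states~\eqref{eq:bellman} is the system itself. If all $w_v$ are
multiples of $\mu/4$, we can take $d_a$ to be $4/\mu$ times the denominator of
$\gamma$.
\end{proof}

\subsection{Storing a Disjunction in One Number}

Fix a DPP instance, and let $D\ge2$ be a power of two that bounds its
out-degrees. Let $b$ be the least integer with $\mu^{-b}\ge4kD^\ell$, and put
$\lambda=\mu^b$ and $B=1/\lambda$. Note that $b=\Theta(\log k+\ell\log D)$. Let
$c_{ij}$ be the number of paths from $s_i$ to $t_j$, and define
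\[
Y=\sum_{i,j}c_{ij}\lambda^{i-j},\qquad
\kappa=\mu\,(\mu/D)^\ell\lambda^k,\qquad
\xi=\kappa Y,\qquad
\rho=\dist(Y,B\Z).
\]
Here $\dist(Y,B\Z)$ is the distance from $Y$ to the nearest multiple of $B$.

\begin{reduction}\label{red:mult}
Let $z$ be a constant or a variable. The \emph{multiplier} on $z$ has a fresh
variable for each vertex in $V$ and fresh variables $e_1,\dots,e_k$, defined by
\begin{align*}
t_k&=\lambda z, & t_j&=\lambda t_{j+1} &&(1\le j<k),\\
&& u&=\sum_{(u,v)\in E}\frac\mu D\,v &&(u\in V\setminus V_\ell),\\
e_k&=\mu s_k, & e_i&=\mu s_i+\lambda e_{i+1} &&(1\le i<k).
\end{align*}
Its output is $e_1$, which we denote by $\mathrm{Mult}(z)$.
\end{reduction}

\begin{lemma}\label{lem:mult}
We have $[\mathrm{Mult}(z)]=\xi\cdot[z]$ and $0\le\xi\le1$. If the DPP instance
is positive then $\rho\ge1$, and otherwise $\rho\le1/4$.
\end{lemma}
\begin{proof}
The definitions give, in this order,
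\[
[t_j]=\lambda^{k-j+1}[z],\qquad
[s_i]=(\mu/D)^\ell\sum_jc_{ij}[t_j],\qquad
[e_1]=\mu\sum_i\lambda^{i-1}[s_i].
\]
Thus $[e_1]=\kappa Y[z]$. For $z=\oplus$ all values in the multiplier lie in
$[0,1]$, since the coefficients of each form sum to at most $1$. Hence
$0\le\xi\le1$.

Split the sum $Y$ according to the sign of $i-j$. The terms with $i<j$ are
integer multiples of $B$. The terms with $i=j$ sum to $C=\sum_ic_{ii}$. Let $f$
be the sum of the terms with $i>j$. As $\sum_{i,j}c_{ij}\le kD^\ell\le B/4$, we
have $0\le f\le\lambda B/4=1/4$ and $0\le C+f\le B/4$. Therefore $\rho=C+f$. The
instance is positive if and only if $C\ge1$.
\end{proof}

\subsection{Reading the Digit with an Optimal Policy}

The number $\eta=\kappa B=\mu(\mu/D)^\ell\lambda^{k-1}$ equals $2^{-J}$ for a
positive integer $J=O(kb)$, and
\begin{equation}\label{eq:dist}
\dist(\xi,\eta\Z)=\kappa\rho=\eta\lambda\rho .
\end{equation}
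The next reduction computes the square of this distance. It does not need to
know $\xi$.

\begin{reduction}\label{red:search}
Use three multipliers to define $X=\mathrm{Mult}(\oplus)$ and
$Z=\mathrm{Mult}(\mathrm{Mult}(\ominus))$. Add the variables
\[
p_0=\mu Z,\qquad q_0=\mu Z+2\mu X+\mu\,{\ominus},\qquad h_0=\mu\,{\oplus},
\]
and, for $0\le j\le J$,
\[
p_{j+1}=\max(\mu p_j,\ \mu q_j),\qquad
q_{j+1}=\frac\mu2p_j+\frac\mu2q_j+\frac\mu4h_j,\qquad
h_{j+1}=\frac\mu4h_j .
\]
Finally add $u^*=\mu p_{J+1}+\mu\lambda^2h_{J+1}$ and
$u^{**}=\max(\mu u^*,\,0)$.
\end{reduction}

\begin{lemma}\label{lem:search}
We have $[u^*]=\mu^{J+3}\eta^2\lambda^2\,(1/4-\rho^2)$. In particular $[u^*]<0$
if the DPP instance is positive, and $[u^*]>0$ otherwise.
\end{lemma}
\begin{proof}
Clearly $[h_j]=\mu^{j+1}4^{-j}$. We show by induction on $j$ that there are
multiples $\alpha_j,\beta_j$ of $2^{-j}$ with $|\alpha_j-\beta_j|=2^{-j}$ such
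that $\xi$ lies in the closed interval between them and
\begin{equation}\label{eq:inv}
[p_j]=-\mu^{j+1}(\xi-\alpha_j)^2,\qquad[q_j]=-\mu^{j+1}(\xi-\beta_j)^2 .
\end{equation}
By Lemma~\ref{lem:mult} we have $[X]=\xi$, $[Z]=-\xi^2$ and $0\le\xi\le1$. So the
claim holds for $j=0$ with $\alpha_0=0$ and $\beta_0=1$.

For the step, let $\alpha_{j+1}$ be the one of $\alpha_j,\beta_j$ that is nearer
to $\xi$, with ties broken arbitrarily, and let
$\beta_{j+1}=(\alpha_j+\beta_j)/2$. These are adjacent multiples of $2^{-j-1}$,
and $\xi$ lies between them. The maximum in the definition of $p_{j+1}$ selects
the smaller squared distance, which gives the first equation of~\eqref{eq:inv}.
The second one follows from the identity
\[
(\xi-\beta_{j+1})^2
=\frac{(\xi-\alpha_j)^2+(\xi-\beta_j)^2}2-\frac{(\alpha_j-\beta_j)^2}4
\]
together with $[h_j]=\mu^{j+1}(\alpha_j-\beta_j)^2$.

Now $\alpha_J$ and $\beta_J$ are adjacent multiples of $\eta$ that enclose $\xi$.
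So $\alpha_{J+1}$ is a multiple of $\eta$ nearest to $\xi$, and~\eqref{eq:dist}
gives $[p_{J+1}]=-\mu^{J+2}\eta^2\lambda^2\rho^2$. Since
$[h_{J+1}]=\mu^{J+2}\eta^2/4$, the formula for $[u^*]$ follows. Its sign is
given by Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sparse} and~\ref{thm:dense}]
Expand the abbreviations $\lambda=\mu^b$ and $\mu\lambda^2=\mu^{2b+1}$ in
Reduction~\ref{red:search}. All coefficients then lie in
$\{2\mu,\mu,\mu/2,\mu/4,\mu/D\}$, and they sum to at most $4\mu$ in every form.
So we have a system. It has $O(|V|+kb)$ variables and $O(N+kb)$ terms, and it can
be written down in time linear in its size.

Apply Lemma~\ref{lem:convert}. By Lemma~\ref{lem:search} the DPP instance is
positive if and only if $\val(u^*)$ is below the threshold. Since $[u^*]\ne0$,
the state $u^{**}$ has exactly one optimal action, and this is the action of the
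empty form if and only if the instance is positive. Hence an answer to any of the
three questions solves the instance.

For Theorem~\ref{thm:sparse}, take an instance of fixed depth and size $N$ and
first apply Observation~\ref{obs:degree}. Then $D=2$ and $b=O(\log N)$. Every
coefficient is a multiple of $\mu/4$. Every form has at most three terms, and the
forms inside a maximum have at most one. Thus Lemma~\ref{lem:convert} yields an
MDP in class~(a) or~(b) with $O(N\log^2N)$ transitions. The consequences for
cycles and cliques follow from Observation~\ref{obs:dpp}.

For Theorem~\ref{thm:dense}, take the instance of Observation~\ref{obs:dpp}(1)
for a graph with $n$ vertices, and choose $n\le D<2n$. Then $k=n$, $\ell=3$ and
$b=O(\log n)$. The MDP is $O(n)$-bounded and has $O(n\log n)$ states and $O(n^2)$
transitions.
\end{proof}

We also obtain the model separation announced in the introduction.

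\begin{corollary}\label{cor:sep}
For reachability, whether $\val(u)=1/2$ can be decided with bounded error in
$\tO(m)$ time in simple acyclic Markov chains. Under CH it cannot be decided in
$O(m^{2-\eps})$ time in simple acyclic MDPs, for any $\eps>0$.
\end{corollary}
\begin{proof}
In the Markov chain, $2^n(\val(u)-1/2)$ is an integer of absolute value at most
$2^n$. If it is non-zero, it has at most $n$ prime divisors. So it suffices to
evaluate the chain backwards modulo a random odd prime below $n^3$. In the MDP
constructed above, $\val(u^{**})=1/2$ if and only if the DPP instance is positive.
\end{proof}

\section{Approximation, Linear Programs and Effective Resistances}\label{sec:more}

\subsection{Conditional Lower Bounds for Approximation}

The product $m\tau$ in Theorem~\ref{thm:alg} cannot be improved polynomially,
even if there are no choices and only one value is required.

\begin{theorem}\label{thm:approx}
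Let $0<\sigma\le1$ and $\eps>0$. Under CH, no algorithm approximates the value of
a given state within $2^{-\tau}$, for $\tau=\lceil m^\sigma\rceil$, in
$O(m^{1+\sigma-\eps})$ time. This holds for the Markov chains in either class of
Theorem~\ref{thm:sparse}.
\end{theorem}
\begin{proof}
We may assume $\eps\le\sigma$. Take a DPP instance of fixed depth, apply
Observation~\ref{obs:degree}, and let $N$ be the resulting size. Split the pairs
$(s_i,t_i)$ into $\tO(N^{1-\sigma})$ groups of at most
$k'=\lceil N^\sigma/\log^2N\rceil$ pairs. For each group form an instance by
deleting all other sources and sinks. The original instance is positive if and
only if one of these is.

For each group, convert $\mathrm{Mult}(\oplus)$ into a Markov chain by
Lemma~\ref{lem:convert}. Pad it with absorbing states so that $N\le m=\tO(N)$.
The depth and $b$ are $O(\log N)$, so $\log(1/\kappa)=O(k'\log N)=o(\tau)$. For
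large $N$ the approximation therefore gives $\xi$ within $\kappa/8$, and hence
$\rho$ within $1/8$. By Lemma~\ref{lem:mult} this decides the instance of the
group. The total time is
$\tO(N^{1-\sigma}\cdot N^{1+\sigma-\eps})=\tO(N^{2-\eps})$, which contradicts CH
by Observation~\ref{obs:dpp}.
\end{proof}

\subsection{Conditional Lower Bounds for Linear Programs}

\begin{corollary}\label{cor:lp}
Under CH, feasibility of a linear program with $m$ constraints cannot be decided
in $O(m^{2-\eps})$ time for any $\eps>0$. This holds even if every constraint has
at most three variables and all coefficients and right-hand sides are in
$\{0,\pm1,\pm2\}$.
\end{corollary}
\begin{proof}
For the simple acyclic MDP in the proof of Theorem~\ref{thm:sparse}, take the
constraints $x_\oplus=1$, $x_\ominus=0$, and $2x_u\ge\sum_v2P_a(v)x_v$ for all
other states $u$ and all $a\in A(u)$. The value vector satisfies them, and by
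backward induction every solution is at least the value vector. So after adding
$2x_{u^*}\le1$ the program is feasible if and only if $\val(u^*)\le1/2$, that is,
if and only if the DPP instance is positive.
\end{proof}

This answers the question from~\cite{Dag17} for exact feasibility. It does not
constrain algorithms whose running time may grow linearly with the logarithm of
the largest subdeterminant, which can be of order $m$ here.

\subsection{Conditional Lower Bounds for Undirected Graphs}

Let $R(u,v)$ denote the effective resistance between $u$ and $v$.

\begin{corollary}\label{cor:res}
Let $\eps>0$. Under CH, neither one exact effective resistance nor the number of
spanning trees of an unweighted simple undirected graph with $m$ edges can be
computed in $O(m^{2-\eps})$ time.
\end{corollary}
\begin{proof}
Take a DPP instance of fixed depth and size $N$, apply
Observation~\ref{obs:degree}, and build $\mathrm{Mult}(\oplus)$ with $\mu=1/8$
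and $D=2$. Let $x$ be the vector of the values of $\oplus$ and of all variables,
including the auxiliary ones. Let $W$ be the matrix of coefficients, with a zero
row for $\oplus$, and let $\chi$ be the unit vector of $\oplus$. Then
$(I-W)x=\chi$ and $(I-W)^{\top}\chi=\chi$. Hence
\[
Kx=\chi\qquad\text{for}\qquad K=(I-W)^{\top}(I-W).
\]
The diagonal of $W$ is zero. Every row and column of $W$ has at most three
non-zero entries, which are multiples of $1/16$ and sum to at most $1/4$. So $K$
is symmetric, has $O(1)$ non-zero entries per row, and $256K$ is integral with
bounded entries. Moreover $K_{uu}\ge1$ and
$\sum_{v\ne u}|K_{uv}|\le\frac14+\frac14+\frac1{16}<1$.

We use Gremban's double cover~\cite{Gre96}. The network has two vertices
$u^+,u^-$ for each index $u$, and a ground vertex. For each pair $u\ne v$ it has
the edges $u^+v^+$ and $u^-v^-$ if $K_{uv}<0$, and the edges $u^+v^-$ and
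$u^-v^+$ if $K_{uv}>0$, with conductance $|K_{uv}|$. Both copies of $u$ are
joined to the ground with conductance $K_{uu}-\sum_{v\ne u}|K_{uv}|>0$.

Give $u^\pm$ the potential $\pm x_u$ and the ground the potential $0$. The net
current out of $u^\pm$ is $\pm(Kx)_u$, and it is $0$ at the ground. So these are
the potentials of a unit current from $\oplus^+$ to $\oplus^-$. For a unit
current from $s$ to $t$, the potential difference between $u$ and $v$ is
$\frac12(R(u,t)+R(v,s)-R(u,s)-R(v,t))$. Using the symmetry that exchanges the two
copies, we get
\[
2\xi=R(e_1^+,\oplus^-)-R(e_1^+,\oplus^+).
\]
Replace each edge of conductance $g$ by $256g$ parallel paths of two unit edges.
This gives a simple graph $G$ with $\tO(N)$ edges and divides all these
resistances by $128$. Thus two effective resistances in $G$ determine $\xi$, and
by Lemma~\ref{lem:mult} they decide the instance. Finally, if $T$ denotes the
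number of spanning trees, then Kirchhoff's formula gives
$R(u,v)=T(G+uv)/T(G)-1$ for non-adjacent $u$ and $v$. All numbers involved have
$\tO(N)$ bits, so the remaining arithmetic takes $\tO(N)$ time.
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that the digits of a single probability can hold a disjunction of
linearly many path queries, and that the optimal policy of a small MDP can read
off the answer. Together with the refinement algorithm, this determines under CH
the exponent of exactly solving sparse MDPs that are acyclic or have a fixed
discount factor. Three questions remain. For reachability in MDPs with cycles we
have no upper bound that matches the quadratic lower bound. For Markov chains we
proved hardness of the value question but not of the threshold question. Finally,
our method gives no lower bound for approximation within $1/\mathrm{poly}(m)$.

\end{document}
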